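\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title[Reaction terms and response curves]{Recovery of reaction terms from a scalar response curve: uniqueness and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the determination of a monotone term $f$ in the equation $\Delta u=f(u)$ when only constant Dirichlet data are applied and a single number, such as the total flux or the flux at one point, is recorded for each of them. Known uniqueness results for data of this size need a priori information on the sign of the difference of two terms. We remove this assumption, in every convex domain of dimension at least two, for smooth terms with $f'(0)>0$. We also prove that it cannot be removed in general: in every dimension there are smooth convex domains in which each power $au^m$, $m\geq2$, has exactly the same data as infinitely many other smooth increasing terms. The obstruction comes from the zeros of an entire function built on the torsion function. In balls of dimension at least two all terms are determined, with Lipschitz stability.
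\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement}
Let $\Omega\subset\R^n$, $n\geq1$, be a bounded connected open set with $\mathcal C^\infty$ boundary and outward unit normal $\nu$, and let $r>0$. For $1\leq j\leq\infty$ we denote by $\mathcal A^j$ the set of $f\in\mathcal C^j([0,r])$ such that $f(0)=0$, $f'\geq0$, and $f>0$ on $(0,r]$. For such $f$ and for a constant $\lambda\in[0,r]$, the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}\Delta u=f(u)&\mbox{in }\Omega,\\ u=\lambda&\mbox{on }\partial\Omega\end{array}\right.
\end{equation}
has a unique solution $u_\lambda$ with values in $[0,r]$. We fix a probability measure $\mu$ on $\partial\Omega$ and define the response curve
$$J_f(\lambda)=\int_{\partial\Omega}\partial_\nu u_\lambda\,d\mu,\quad\lambda\in[0,r].$$
The two main examples are the normalized surface measure, for which we speak of the total flux, and a Dirac mass, for which we speak of a point measurement. The question addressed in this paper is whether $J_f$ determines $f$.

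\subsection{Motivations}
Problem \eqref{eq} is Thiele's model of a porous catalyst pellet \cite{Th,Ar}. Here $u$ is the concentration of a reactant, $\lambda$ is its ambient value, $f$ is the intrinsic rate law, and the total flux is proportional to the observed rate of reaction. Diffusion inside the pellet distorts the dependence of the rate on the concentration, an effect known as the falsification of kinetics \cite{RD}. Our question is whether this distortion can be undone without assuming a parametric form for $f$. On a half-line the answer is explicit, since $f=J_fJ_f'$ (see \cite{Bi}).

From the mathematical point of view, the data and the unknown are both functions of one variable. No perturbation of the constant inputs is allowed, so that the linearization of the problem does not give access to the Dirichlet-to-Neumann map of a linear equation.

\subsection{Known results}
The linearization method of \cite{Is} was applied in \cite{IS,IN} to the recovery of semilinear terms of elliptic equations from the full Dirichlet-to-Neumann map. We refer to \cite{JNS,Re} for later developments. For terms depending only on $u$, logarithmic stability was proved in \cite{CHY} and H\"older stability in \cite{Ki,Ch}. In \cite{ST} the coefficient of a power nonlinearity is recovered from the flux integrated against a fixed measure. All these works use an infinite dimensional family of inputs.

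The work closest to ours is that of Kian, Liu, Wang and Zheng \cite{KLWZ}, where the inputs lie in a space of dimension one and the flux is measured at one point. These authors write the difference of two measurements as the integral of $(f_1-f_2)(u)$ against a Poisson kernel and conclude by positivity. This needs a priori information on the sign of $f_1-f_2$, such as that provided by analyticity. For the data $J_f$, we are not aware of any uniqueness theorem among general smooth terms, nor of any counterexample.

\subsection{Preliminary properties}
We set $d(x)=\dist(x,\partial\Omega)$ and fix $p>n$. By the maximum principle, $0<u_\lambda<\lambda$ in $\Omega$ when $\lambda>0$. If $f\in\mathcal A^\infty$, the implicit function theorem shows that $u_\lambda(x)$ is smooth on $\overline\Omega\times[0,r]$. The function $v=\partial_\lambda u_\lambda$ solves $\Delta v=f'(u_\lambda)v$ and equals $1$ on $\partial\Omega$, so that $0<v\leq1$.

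Let $c\in\mathcal C^\infty(\overline\Omega)$ be non-negative. By duality there is a unique function $\psi[c]\in L^{p'}(\Omega)$ such that
\begin{equation}\label{green}
\int_\Omega(\Delta w-cw)\psi[c]\,dx=\int_{\partial\Omega}\partial_\nu w\,d\mu,\quad w\in W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega).
\end{equation}
It is the Poisson integral of $\mu$ for the operator $\Delta-c$, and it is smooth and positive in $\Omega$. If $c$ depends smoothly on a parameter, then so does $\psi[c]$, both in $L^1(\Omega)$ and in $\mathcal C^\infty(\Omega)$.

For $k\geq0$, let $\tau_k$ solve
$$-\Delta\tau_k+k\tau_k=1\mbox{ in }\Omega,\qquad\tau_k=0\mbox{ on }\partial\Omega.$$
Thus $\tau_0$ is the torsion function. We call $\tau_k$ a Morse function if all its critical points are nondegenerate. We put $\sigma_0=\tau_0$ and $\sigma_k=-k^{-1}\ln(1-k\tau_k)$ for $k>0$, and we introduce the entire functions
$$\mathcal L_k(z)=\int_\Omega e^{-(z+k)\sigma_k}\psi[k]\,dx,\quad z\in\C.$$
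They are positive on the real axis. For the total flux, $\mathcal L_0(z)$ is a constant multiple of $\int_\Omega e^{-z\tau_0}dx$.

\subsection{Main results}
We begin with uniqueness.

\begin{theorem}\label{t1}
Let $f_1,f_2\in\mathcal A^\infty$ and $k=f_1'(0)$. Assume that one of the following conditions holds:
\begin{enumerate}[{\rm(i)}]
\item $f_1=f_2$ in a neighborhood of $0$;
\item $k>0$, $n\geq2$ and $\tau_k$ is a Morse function;
\item $k=0$, $n\geq3$, $\tau_0$ is a Morse function and $\mathcal L_0$ has no zero in $\{\re z\geq0\}$.
\end{enumerate}
Then $J_{f_1}=J_{f_2}$ on $[0,r]$ implies $f_1=f_2$ on $[0,r]$.
\end{theorem}

In a ball no condition at the origin is needed, and the recovery is stable.

\begin{theorem}\label{t2}
Let $\Omega$ be a ball of radius $R$ in $\R^n$, $n\geq2$, and let $f_1,f_2\in\mathcal A^\infty$ have $\mathcal C^2$ norms at most $K$. Then
$$\norm{f_1-f_2}_{L^\infty(0,r)}\leq C\norm{J_{f_1}'-J_{f_2}'}_{L^\infty(0,r)},$$
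with $C$ depending only on $n$, $R$, $r$ and $K$.
\end{theorem}

Our third result shows that a zero of $\mathcal L_k$ in the right half-plane produces exact counterexamples. It holds for every $\Omega$, $\mu$ and $r$.

\begin{theorem}\label{t3}
\begin{enumerate}[{\rm(i)}]
\item Let $f_0(u)=au^m$, where $a>0$ and $m\geq2$ is an integer. If $\mathcal L_0$ has a zero in $\{\re z>0\}$, then there are infinitely many $f\in\mathcal A^\infty$ with $J_f=J_{f_0}$ on $[0,r]$.
\item Let $f_0(u)=ku$ with $k>0$, and let $j\geq1$ be an integer. If $\mathcal L_k$ has a zero in $\{\re z>k(j-1)\}$, then there are infinitely many $f\in\mathcal A^j$ with $J_f=J_{f_0}$ on $[0,r]$.
\end{enumerate}
\end{theorem}

We say that $f$ is determined in $\mathcal A^j$ if no other element of $\mathcal A^j$ has the same response curve.

\begin{cor}\label{cor}
\begin{enumerate}[{\rm(a)}]
\item If $\Omega$ is convex and $n\geq2$, then for every $\mu$, each $f\in\mathcal A^\infty$ with $f'(0)>0$ is determined in $\mathcal A^\infty$.
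\item If $\Omega$ is an ellipsoid and $n\geq3$, then each $f\in\mathcal A^\infty$ is determined in $\mathcal A^\infty$ by the total flux.
\item If $\Omega$ is an interval or a shell $\{R_1<|x|<R_2\}$ with $n\geq2$, then for every $\mu$, no power $au^m$ with $m\geq2$ is determined in $\mathcal A^\infty$, and no linear term is determined in $\mathcal A^j$ for finite $j$.
\item Let $n\geq2$, $k>0$ and $j<\infty$. There is a smooth convex domain of $\R^n$ in which no power $au^m$ with $m\geq2$ is determined in $\mathcal A^\infty$, and $ku$ is not determined in $\mathcal A^j$. This holds for the total flux, and also for a suitable point measurement.
\end{enumerate}
\end{cor}

\subsection{Comments about our results}
For constant inputs, Corollary \ref{cor}(a) removes the sign information used in \cite{KLWZ}. Part (d) shows that neither the condition $f'(0)>0$ nor the infinite smoothness can be omitted from (a). For the three classical shapes of pellets, Theorem \ref{t2} and part (c) say that the observed rate determines smooth kinetics in a sphere and in a circular cylinder, but not in a slab. In the slab the solution is even, so that the counterexamples share their entire Neumann data.

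The role of $\mathcal L_k$ can be explained as follows. When $f_0'(0)=0$ and $\lambda$ is small, $u_\lambda$ is close to $\lambda-f_0(\lambda)\tau_0$. In the variable $\zeta=\int_\lambda^r ds/f_0(s)$, the linearized inverse problem then approaches a convolution equation with symbol $\mathcal L_0$. For $f_0=u^2$, a zero $z$ of the symbol corresponds to a perturbation behaving like $\re e^{-z/u}$, which is smooth, flat and oscillating at the origin. Passing from such a mode to an exact counterexample is delicate, because composition with $u_\lambda$ loses derivatives. We avoid the loss by using functions that are holomorphic in a thin sector, which the solutions map strictly into itself.

For convex domains with $n\geq3$, Theorems \ref{t1} and \ref{t3} decide whether $f\mapsto J_f$ is injective on $\mathcal A^\infty$, except when the rightmost zeros of $\mathcal L_0$ lie on the imaginary axis. We do not treat this borderline case. We also do not prove analogues of Theorem \ref{t1}(iii) for planar domains other than discs, or of Theorem \ref{t1}(ii) for $n=1$ or for degenerate critical points. In Theorem \ref{t3} the range $r$ is arbitrary but finite, and the counterexamples depend on it.

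\subsection{Outline}
Sections \ref{s2}, \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}, in this order. In Section \ref{s5} we check their hypotheses for the domains of Corollary \ref{cor}.

\section{The uniqueness result}\label{s2}

\subsection{Linearization of the inverse problem}
Let $f_1,f_2\in\mathcal A^\infty$, with corresponding solutions $u_{1,\lambda}$ and $u_{2,\lambda}$. We write
$$g=f_1-f_2,\qquad u=u_{1,\lambda},\qquad v=\partial_\lambda u,\qquad\psi=\psi[c_\lambda],$$
where $c_\lambda=\int_0^1f_2'(su_{1,\lambda}+(1-s)u_{2,\lambda})ds\geq0$. Since $(\Delta-c_\lambda)(u_{1,\lambda}-u_{2,\lambda})=g(u)$, formula \eqref{green} gives, as in \cite{KLWZ},
\begin{equation}\label{id0}
J_{f_1}(\lambda)-J_{f_2}(\lambda)=\int_\Omega g(u)\psi\,dx.
\end{equation}
Differentiating in $\lambda$, we obtain
\begin{equation}\label{id1}
J_{f_1}'(\lambda)-J_{f_2}'(\lambda)=\int_\Omega\big(g'(u)v\psi+g(u)\partial_\lambda\psi\big)dx.
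\end{equation}

We have $u=\lambda-f_1(\lambda)T_\lambda$, where $T=T_\lambda$ vanishes on $\partial\Omega$ and solves
$$-\Delta T+\Big(\int_0^1f_1'(su+(1-s)\lambda)ds\Big)T=1.$$
This equation defines $T$ as a smooth function on $\overline\Omega\times[0,r]$, with $T_0=\tau_k$. By Hopf's lemma, $T$ is comparable to $d$, uniformly in $\lambda$. We fix $\chi\in\mathcal C^\infty(\overline\Omega)$, equal to $1$ near $\partial\Omega$, on whose support $\nabla T_\lambda\neq0$ for all $\lambda\in[0,r]$. The next lemma isolates the contribution of the boundary in \eqref{id1}.

\begin{lem}\label{l1}
Let $b(\lambda)=\int_{\partial\Omega}|\nabla T_\lambda|^{-1}d\mu$. There are smooth maps $A^0,B:[0,r]\to L^1(\Omega)$ such that, for every smooth function $\gamma$ with primitive $\Gamma(s)=\int_0^s\gamma$,
$$-\int_\Omega\chi v\psi\,\gamma'(T)dx=b(\lambda)\gamma(0)+\int_\Omega\big(A^0_\lambda\gamma(T)+B_\lambda\Gamma(T)\big)dx.$$
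\end{lem}

\begin{proof}
Put $e=\chi v/|\nabla T|^2$. The function $e\Gamma(T)$ vanishes on $\partial\Omega$, its normal derivative is $-\gamma(0)/|\nabla T|$, and
$$(\Delta-c_\lambda)(e\Gamma(T))=\chi v\gamma'(T)+(e\Delta T+2\nabla e\cdot\nabla T)\gamma(T)+\Gamma(T)(\Delta-c_\lambda)e.$$
The claim follows from \eqref{green}, with $A^0=(e\Delta T+2\nabla e\cdot\nabla T)\psi$ and $B=\psi(\Delta-c_\lambda)e$.
\end{proof}

For the rest of this section we assume that $J_{f_1}=J_{f_2}$. For $\lambda>0$ we set $\gamma_\lambda(s)=g(\lambda-f_1(\lambda)s)$ and $\Gamma_\lambda(s)=\int_0^s\gamma_\lambda$. We multiply \eqref{id1} by $f_1(\lambda)$ and apply Lemma \ref{l1}. With $A_\lambda=A^0_\lambda+f_1(\lambda)\partial_\lambda\psi$, this yields
\begin{equation}\label{main}
b(\lambda)g(\lambda)+\int_\Omega\big(A_\lambda\gamma_\lambda(T)+B_\lambda\Gamma_\lambda(T)\big)dx=\int_\Omega(1-\chi)v\psi\,\gamma_\lambda'(T)dx.
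\end{equation}
The function $b$ is bounded below by a positive constant. Since $\partial_\lambda A$ and $\partial_\lambda B$ are bounded in $L^1(\Omega)$, there is $M\in L^1(\Omega)$ with $|A_\lambda|+|B_\lambda|\leq M$ for all $\lambda$.

Finally, $g$ vanishes to infinite order at $0$. Otherwise it would have a strict sign on some interval $(0,\varepsilon)$, in contradiction with \eqref{id0}. This is the positivity argument of \cite{KLWZ}.

\subsection{Completion of the proof of Theorem \ref{t1}}\ \par

\emph{Case} (i). Suppose that $g=0$ on $[0,s]$ with $0<s<r$, and let $G$ be the maximum of $|g|$ on $[s,s+\eta]$. For $\lambda$ in this interval, $\gamma_\lambda(t)=0$ when $t\geq\eta/f_1(s)$. If $\eta$ is small, the right hand side of \eqref{main} therefore vanishes, and
$$G\leq CG\Big(\int_{\{d\leq C\eta\}}M\,dx+\eta\Big).$$
Hence $G=0$ for small $\eta$. It follows that $g=0$ on $[0,r]$. In the other two cases it is now enough to prove that $g$ vanishes near $0$.

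\medskip
\emph{Case} (ii). Let $\norm{\cdot}_\ell$ be the norm of $L^2((0,\ell);d\lambda/\lambda)$. We will find $C>0$ and $\vartheta\in(0,1)$ such that, for all small $\ell$,
\begin{equation}\label{doubling}
\norm{g}_\ell\leq C\norm{g}_{\vartheta\ell}.
\end{equation}
As $g$ vanishes to infinite order, this gives $\norm{g}_\ell\leq C^i\norm{g}_{\vartheta^i\ell}\to0$ when $i\to\infty$, which is the desired conclusion.

For small $\lambda$, the critical points of $T_\lambda$ stay close to the critical points $x_1,\dots,x_N$ of $\tau_k$. We write $1-\chi=\chi_0+\chi_1+\dots+\chi_N$, where for $i\geq1$ the function $\chi_i$ equals $1$ near $x_i$ and has small support. In the term of \eqref{main} containing $\chi_0$ we use
\begin{equation}\label{ibp}
\gamma'(T)=|\nabla T|^{-2}\nabla T\cdot\nabla(\gamma(T))
\end{equation}
and integrate by parts. This only adds a bounded function to $A_\lambda$, and we enlarge $M$ accordingly.

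For $s\in[0,1]$ and $x\in\Omega$, put $y_{s,x}(\lambda)=\lambda-sf_1(\lambda)T_\lambda(x)$. Then
$$\gamma_\lambda(T(x))=g(y_{1,x}(\lambda)),\qquad|\Gamma_\lambda(T(x))|\leq C\int_0^1|g(y_{s,x}(\lambda))|ds.$$
The derivative $y_{s,x}'=1-s+sv$ lies between two positive constants. Since $k>0$, we also have $y_{s,x}(\ell)\leq(1-csd(x))\ell$ for some $c>0$. A change of variable gives
$$\norm{g\circ y_{s,x}}_\ell\leq C\norm{g}_{(1-csd(x))\ell}.$$
We apply Minkowski's inequality and separate the region where $sd(x)\leq\eta$. The $\norm{\cdot}_\ell$ norm of the integral on the left of \eqref{main} is then at most
\begin{equation}\label{top}
\varepsilon(\eta)\norm{g}_\ell+C\norm{g}_{(1-c\eta)\ell},
\end{equation}
where $\varepsilon(\eta)$ is independent of $\ell$ and tends to $0$ with $\eta$.

It remains to treat the term containing $\chi_i$, $i\geq1$. The function $\ln(u/\lambda)$ is smooth up to $\lambda=0$, where it equals $\ln(1-k\tau_k)$. By the Morse lemma with a parameter, there are coordinates $y$ near $x_i$, depending smoothly on $\lambda\in[0,\lambda_0]$, in which
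$$\ln u=\ln u_*(\lambda)+Q(y).$$
Here $Q$ is a fixed nondegenerate quadratic form and $u_*(\lambda)$ is the critical value of $u$. Put $h(t)=g(e^t)$. Since $f_1(\lambda)/u$ is smooth, the term under study equals $I(\ln u_*(\lambda),\lambda)$, where
$$I(t,\lambda)=\int_{\R^n}h'(t+Q(y))a(y,\lambda)dy$$
and $a$ is smooth with compact support in $y$. If the support of $\chi_i$ and $\lambda_0$ are small, there are $\varepsilon>0$ and $\vartheta<1$ such that $|Q|<\varepsilon$ on the support of $a$ and $e^{2\varepsilon}u_*(\lambda)\leq\vartheta\lambda$.

For fixed $\lambda$, the map $h\mapsto I(\cdot,\lambda)$ is the Fourier multiplier with symbol $\mathrm i\omega\int e^{\mathrm i\omega Q(y)}a(y,\lambda)dy$. By stationary phase this symbol is $O((1+|\omega|)^{1-n/2})$. It is thus bounded, because $n\geq2$. The same is true for $\partial_\lambda I$. We use the inequality $\sup_\lambda|I(t,\lambda)|\leq|I(t,0)|+\int_0^{\lambda_0}|\partial_\lambda I(t,\lambda)|d\lambda$ and we cut off $h$ between $t_0+\varepsilon$ and $t_0+2\varepsilon$. This gives
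$$\Big\|\sup_\lambda|I(\cdot,\lambda)|\Big\|_{L^2(-\infty,t_0)}\leq C\norm{h}_{L^2(-\infty,t_0+2\varepsilon)}.$$
The derivative $u_*'$ is a value of $v$, so it lies between two positive constants. Taking $t_0=\ln u_*(\ell)$, we see that our term has $\norm{\cdot}_\ell$ norm at most $C\norm{g}_{\vartheta\ell}$. Together with \eqref{main} and \eqref{top} for small $\eta$, this proves \eqref{doubling}.

\medskip
\emph{Case} (iii). Now $f_1'(0)=f_2'(0)=0$, so that $v=1$ and $\psi=\psi[0]$ at $\lambda=0$. Set
$$D_\lambda=\operatorname{div}\big((1-\chi)v\psi|\nabla T|^{-2}\nabla T\big).$$
For small $\lambda$, $|D_\lambda|$ is bounded by a constant times the inverse square of the distance to the critical points of $T_\lambda$. As $n\geq3$, it follows that $D_\lambda\to D_0$ in $L^1(\Omega)$. Moreover, we may integrate by parts using \eqref{ibp}, since a sphere of radius $\varepsilon$ around a critical point contributes $O(\varepsilon^{n-2})$. Thus \eqref{main} becomes
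\begin{equation}\label{main2}
b(\lambda)g(\lambda)+\int_\Omega\big((A_\lambda+D_\lambda)\gamma_\lambda(T)+B_\lambda\Gamma_\lambda(T)\big)dx=0.
\end{equation}

Since $\tau_0$ has finitely many critical points, it pushes integrable densities forward to integrable densities. Let $\rho$ be the push-forward of $\psi[0]$, so that $\mathcal L_0$ is the Laplace transform of $\rho$. Lemma \ref{l1} and the same integration by parts, at $\lambda=0$, provide a compactly supported $\rho_1\in L^1(0,\infty)$ such that, for all smooth $\gamma$,
\begin{equation}\label{rho}
-\int_0^\infty\gamma'\rho\,dt=b(0)\gamma(0)+\int_0^\infty\gamma\rho_1\,dt.
\end{equation}
Hence the Laplace transform of the measure $\mathfrak m=b(0)\delta_0+(\rho+\rho_1)dt$ is $(z+1)\mathcal L_0(z)$, which has no zero in $\{\re z\geq0\}$. By the half-line Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}, $\mathfrak m$ has a convolution inverse that is a finite measure on $[0,\infty)$. We deduce that, for $h\in L^\infty(0,\infty)$,
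\begin{equation}\label{inj}
\int_0^\infty h(s+t)\rho(t)dt=0\mbox{ for all }s\geq0\quad\Longrightarrow\quad h=0.
\end{equation}
Indeed, after averaging translates of $h$ we may assume that $h$ is smooth. Differentiating in $s$ and using \eqref{rho}, we get $\int h(s+t)d\mathfrak m(t)=0$ for all $s\geq0$, and we apply the inverse of $\mathfrak m$.

Suppose that $g$ does not vanish identically in any neighborhood of $0$. Let $\lambda_i>0$ be a maximum point of $|g|$ on $[0,r/i]$. Let $h_i=\gamma_{\lambda_i}/g(\lambda_i)$ on $[0,\lambda_i/f_1(\lambda_i)]$, extended by zero. The length of this interval tends to infinity, and $|h_i|\leq1$. Along a subsequence, $h_i$ converges weak-$*$ in $L^\infty(0,\infty)$ to some $h$. For every $s\geq0$ we have
\begin{equation}\label{weak}
\int_\Omega h_i(s+t_i)E_i\,dx\to\int_\Omega h(s+\tau_0)E\,dx
\end{equation}
whenever $0\leq t_i\to\tau_0$ in $\mathcal C^1(\overline\Omega)$ and $E_i\to E$ in $L^1(\Omega)$. To see this, reduce by density to a continuous function $E_i=E$ with small support in $\Omega\cap\{\nabla\tau_0\neq0\}$, and use $t_i$ as a coordinate.

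Fix $s\geq0$ and put $\lambda=\lambda_i-f_1(\lambda_i)s$. Then $f_1(\lambda)/f_1(\lambda_i)\to1$, because $f_1'(0)=0$. Identity \eqref{id0} at $\lambda$ reads
$$\int_\Omega h_i\Big(s+\frac{f_1(\lambda)}{f_1(\lambda_i)}T_\lambda\Big)\psi[c_\lambda]\,dx=0.$$
By \eqref{weak} and \eqref{inj}, $h=0$. We now divide \eqref{main2}, taken at $\lambda_i$, by $g(\lambda_i)$. The term with $A+D$ tends to $0$ by \eqref{weak}, and the term with $B$ tends to $0$ by dominated convergence. We obtain $b(0)=0$, which is false. This proves Theorem \ref{t1}.\qed

\section{Stable recovery in a ball}\label{s3}

Let $\Omega=\{|x|<R\}$ and $n\geq2$. The solutions are radial, so that $J_f$ does not depend on $\mu$ and we may use the surface measure. We keep the notation of Section \ref{s2}, except that $\psi$ is now normalized to equal $1$ on $\partial\Omega$. With $\varrho=|x|$, identity \eqref{id1} reads
\begin{equation}\label{ball}
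R^{n-1}(J_{f_1}'-J_{f_2}')(\lambda)=\int_0^R\big(g'(u)v\psi+g(u)\partial_\lambda\psi\big)\varrho^{n-1}d\varrho.
\end{equation}
The first term obeys a maximum principle.

\begin{lem}\label{l2}
Let $\lambda\in(0,r]$, and let $\gamma\in\mathcal C^1([0,\lambda])$ attain its maximum at $\lambda$. Then $\int_0^R\gamma'(u)v\psi\varrho^{n-1}d\varrho\geq0$.
\end{lem}

\begin{proof}
The function $q=u'/\varrho$ is smooth and positive on $[0,R]$, and $\varrho q'+nq=f_1(u)$. Therefore
$$q''+\frac{n+1}\varrho q'=f_1'(u)q,\qquad v''+\frac{n-1}\varrho v'=f_1'(u)v.$$
The first equation gives $q'\geq0$. Together they give
$$\big(\varrho^{n-1}(v'q-vq')\big)'=2\varrho^{n-2}vq'\geq0,$$
so that $v/q$ is non-decreasing. The radial subharmonic function $\psi$ is also non-decreasing. Since $n\geq2$, the function $\alpha=\varrho^{n-2}\psi v/q$ is smooth, non-negative and non-decreasing. The integral under study equals
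$$\int_0^R(\gamma(u))'\alpha\,d\varrho=\big(\gamma(\lambda)-\gamma(u(0))\big)\alpha(0)+\int_0^R\big(\gamma(\lambda)-\gamma(u)\big)\alpha'd\varrho\geq0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We have $0\leq c_\lambda\leq K$, $|\partial_\lambda c_\lambda|\leq K$ and $(\Delta-c_\lambda)\partial_\lambda\psi=\psi\,\partial_\lambda c_\lambda$. By the maximum principle, $v\psi\geq c_0$ and $|\partial_\lambda\psi|\leq C_0$, with positive constants depending only on $n$, $R$, $K$. Put $N=(C_0+1)/c_0$. Let $G$ be the maximum of $e^{-Ns}|g(s)|$ on $[0,r]$, attained at $s=\lambda$. We may assume that $G>0$, so that $\lambda>0$. We apply Lemma \ref{l2} to $\gamma(s)=\pm g(s)-Ge^{Ns}$, with the sign of $g(\lambda)$. Then \eqref{ball} gives
$$R^{n-1}|(J_{f_1}'-J_{f_2}')(\lambda)|\geq G(Nc_0-C_0)\int_0^Re^{Nu}\varrho^{n-1}d\varrho\geq\frac{GR^n}n.$$
Since $|g|\leq e^{Nr}G$, the theorem holds with $C=ne^{Nr}/R$.
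\end{proof}

\section{The non-uniqueness result}\label{s4}

We prove both parts of Theorem \ref{t3} together. Let $f_0(u)=au^m$ with $m\geq1$, and let $k=f_0'(0)$. Let $z_0$ be the zero of $\mathcal L_k$ given by the hypothesis. We fix $\kappa\in(0,\re z_0)$, and in part (ii) we also require $\kappa>k(j-1)$.

\subsection{Complex boundary values}
Put $Z(u)=\int_u^{2r}ds/f_0(s)$ and $\beta=f_0'\circ Z^{-1}$. Explicitly, there is $\zeta_0>0$ such that
$$\beta(\zeta)=k\ \mbox{ if }m=1,\qquad\beta(\zeta)=\frac m{(m-1)(\zeta+\zeta_0)}\ \mbox{ if }m\geq2.$$
We look for $f$ of the form
\begin{equation}\label{ansatz}
f=f_0\,(1+h\circ Z).
\end{equation}
With $\zeta=Z(\lambda)$ and $Z(u)=\zeta+\sigma$, problem \eqref{eq} becomes
\begin{equation}\label{sig}
-\Delta\sigma+\beta(\zeta+\sigma)\nabla\sigma\cdot\nabla\sigma=1+h(\zeta+\sigma)\mbox{ in }\Omega,\qquad\sigma|_{\partial\Omega}=0,
\end{equation}
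and $J_f(\lambda)=-f_0(\lambda)\int_{\partial\Omega}\partial_\nu\sigma\,d\mu$. For $\zeta\geq0$ we denote by $\sigma^\circ(\zeta)$ the solution corresponding to $h=0$. The linearization of \eqref{sig} at $\sigma^\circ$ is the operator
$$P_\zeta=-\Delta+V\cdot\nabla+\beta'(\zeta+\sigma^\circ)\nabla\sigma^\circ\cdot\nabla\sigma^\circ,\qquad V=2\beta(\zeta+\sigma^\circ)\nabla\sigma^\circ.$$
A direct computation gives $P_\zeta w=f_0(u)^{-1}(-\Delta+f_0'(u))(f_0(u)w)$. Hence the Dirichlet problem for $P_\zeta$ is uniquely solvable. We will let $\zeta$ vary in the sector
$$S=\{\zeta\in\C:\ |\im\zeta|<\theta\re\zeta\}.$$
Products of complex vectors are bilinear, and a dot above a letter stands for $\partial_\zeta$.

\begin{lem}\label{l3}
For all small $\theta>0$, $\sigma^\circ$ extends to a holomorphic map $S\to\mathcal C^3(\overline\Omega)$ which solves \eqref{sig} with $h=0$ and has the following properties.
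\begin{enumerate}[{\rm(a)}]
\item $\sigma^\circ-\sigma_k$ and $\dot\sigma^\circ$ are $O((1+|\zeta|)^{-1})$ in $\mathcal C^3(\overline\Omega)$, and $\re\partial_\nu\sigma^\circ$ is bounded above by a negative constant.
\item $P_\zeta^{-1}:L^s\to W^{2,s}\cap W_0^{1,s}$ is bounded uniformly in $\zeta$, for $s=p,2p$.
\item There is $c>0$ such that, for $\zeta\in S$ and $x\in\Omega$, the disc with center $\zeta+\sigma^\circ(\zeta)(x)$ and radius $2cd(x)$ lies in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
If $m=1$, then $\sigma^\circ=\sigma_k$ is real, independent of $\zeta$ and comparable to $d$, and there is nothing more to prove. Let $m\geq2$. In terms of $\varepsilon=(\zeta+\zeta_0)^{-1}$ the equation is
$$-\Delta\sigma+\frac{m\varepsilon}{m-1}\,\frac{\nabla\sigma\cdot\nabla\sigma}{1+\varepsilon\sigma}=1.$$
For each $\varepsilon\in[0,1/\zeta_0]$ it has a solution with invertible linearization, equal to $\tau_0$ at $\varepsilon=0$. By the implicit function theorem in $\mathcal C^{3+1/2}(\overline\Omega)$ and the uniqueness for \eqref{eq}, these solutions form a branch which is holomorphic in a complex neighborhood of $[0,1/\zeta_0]$. For small $\theta$, the image of $S$ under $\zeta\mapsto\varepsilon$ is as close to this segment as we wish. With Hopf's lemma, this proves (a) and (b). It also gives $\dot\sigma^\circ=O((1+|\zeta|)^{-2})$ and $\ddot\sigma^\circ=O((1+|\zeta|)^{-3})$, with constants independent of small $\theta$.

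For (c), we control $\partial_\lambda u$ by convexity and the maximum principle, as was done for parabolic equations in \cite{KU}. Let $\xi\geq0$, $\lambda=Z^{-1}(\xi)$, and let $u$ be the solution of \eqref{eq} for $f_0$. Since $(-\Delta+f_0'(u))u=(m-1)f_0(u)\geq0$, we have $0<\lambda\partial_\lambda u\leq u$. The quantities $\xi+\zeta_0$ and $\xi+\zeta_0+\sigma^\circ(\xi)$ are the same multiple of $\lambda^{1-m}$ and $u^{1-m}$. These inequalities therefore mean that
$$1+\dot\sigma^\circ(\xi)>0,\qquad(\xi+\zeta_0)\dot\sigma^\circ(\xi)\leq\sigma^\circ(\xi).$$
In particular $\sigma^\circ-\xi\dot\sigma^\circ\geq\zeta_0\sigma^\circ/(\xi+\zeta_0)$. Moreover, $\sigma^\circ-\xi\dot\sigma^\circ\to\tau_0$ in $\mathcal C^1(\overline\Omega)$ as $\xi\to\infty$. Hence $\sigma^\circ-\xi\dot\sigma^\circ\geq c_1d$ for all $\xi\geq0$, with $c_1>0$.

For $\zeta=\xi+\mathrm i\eta\in S$, Taylor's formula gives $\sigma^\circ(\zeta)=\sigma^\circ(\xi)+\mathrm i\eta\dot\sigma^\circ(\xi)+O(\theta^2d)$. Consequently
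\begin{align*}
\theta\re(\zeta+\sigma^\circ(\zeta))-|\im(\zeta+\sigma^\circ(\zeta))|&\geq\theta\big(\xi+\sigma^\circ(\xi)\big)-\theta\xi\big(1+\dot\sigma^\circ(\xi)\big)-C\theta^2d\\
&\geq\theta(c_1-C\theta)d,
\end{align*}
and (c) follows for small $\theta$.
\end{proof}

We now fix $\theta$ as in Lemma \ref{l3}, in such a way that the sector
$$\Sigma=\{z\in\C:\ \theta|\im z|\leq\re z-\kappa\}$$
contains $z_0$ and has no zero of $\mathcal L_k$ on its boundary. This is possible because the zeros are countable and not real. Let $\mathcal H$ be the Banach space of holomorphic functions on $S$ with finite norm $\norm{h}=\sup_Se^{\kappa\re\zeta}|h(\zeta)|$. We write $\delta=\norm{h}e^{-\kappa\re\zeta}$ and $W=W^{2,2p}(\Omega)\cap W_0^{1,2p}(\Omega)\subset\mathcal C^1(\overline\Omega)$.

\begin{lem}\label{l4}
For $h$ in a small ball of $\mathcal H$ and $\zeta\in S$, problem \eqref{sig} has a unique solution $\sigma=\sigma^\circ+w$ with $w$ small in $W$. It satisfies $\norm{w}_W\leq C\delta$, and the formula
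$$\Phi(h)(\zeta)=\partial_\zeta\int_{\partial\Omega}\partial_\nu w\,d\mu$$
defines a holomorphic map from this ball to $\mathcal H$, with $\Phi(0)=0$.
\end{lem}

\begin{proof}
If $w$ is small in $W$, then $|w|\leq cd$. Lemma \ref{l3}(c) and Cauchy's inequalities give
\begin{equation}\label{cauchy}
|h(\zeta+\sigma)|+d\,|h'(\zeta+\sigma)|\leq C\delta.
\end{equation}
Since $|w_1-w_2|\leq Cd\norm{w_1-w_2}_W$, the map $w\mapsto h(\zeta+\sigma^\circ+w)$ is Lipschitz from a small ball of $W$ to $L^\infty(\Omega)$, with constant $C\delta$. Problem \eqref{sig} has the form
$$w=P_\zeta^{-1}\big(h(\zeta+\sigma^\circ+w)+N_\zeta(w)\big),$$
where $N_\zeta$ is holomorphic and vanishes to second order at $w=0$, uniformly in $\zeta$. The contraction principle gives $w$ and its bound. The iterates are holomorphic in $(\zeta,h)$, hence so is $w$. For fixed $\zeta$ the set $\zeta+\sigma(\overline\Omega)$ is compact in $S$, so that $\sigma\in\mathcal C^\infty(\overline\Omega)$.

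The main point is to bound $\dot w$ uniformly up to $\partial S$. Put $\norm{y}_*=\norm{y/d}_{L^\infty}+\norm{\nabla y}_{L^p}$. We differentiate \eqref{sig} in $\zeta$, subtract the corresponding equation for $\sigma^\circ$, and estimate $h'(\zeta+\sigma)\dot\sigma$ by \eqref{cauchy}. We find
\begin{equation}\label{wdot}
\norm{P_\zeta\dot w-h'(\zeta+\sigma)}_{L^p}\leq C\delta(1+\norm{\dot w}_*).
\end{equation}
The term $h'(\zeta+\sigma)$ may be as large as $\delta/d$, and we remove it by a corrector. By Lemma \ref{l3}(a), there is a fixed cutoff $\chi$, equal to $1$ near $\partial\Omega$, on whose support $|\nabla\sigma\cdot\nabla\sigma|$ is bounded below. Put
$$e=\frac\chi{\nabla\sigma\cdot\nabla\sigma},\qquad H=\int_\zeta^{\zeta+\sigma}h(\xi)d\xi.$$
Then $|H|\leq C\delta d$ and $\norm{eH}_*\leq C\delta$. The function $F=P_\zeta(eH)+h'(\zeta+\sigma)$ is given by
\begin{equation}\label{F}
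F=(1-\chi)h'(\zeta+\sigma)+\big(eV\cdot\nabla\sigma-e\Delta\sigma-2\nabla e\cdot\nabla\sigma\big)h(\zeta+\sigma)+HP_\zeta e.
\end{equation}
Third derivatives of $\sigma$ enter $P_\zeta e$ only through
$$\Delta(\nabla\sigma\cdot\nabla\sigma)=2D^2\sigma:D^2\sigma+2\nabla\sigma\cdot\nabla\Delta\sigma,$$
and $|\nabla\Delta\sigma|\leq C(|D^2\sigma|+1/d)$ by \eqref{sig} and \eqref{cauchy}. Hence $|F|\leq C\delta(1+|D^2\sigma|^2)$, and $\norm{F}_{L^p}\leq C\delta$. By \eqref{wdot} and Lemma \ref{l3}(b),
$$\norm{\dot w+eH}_*\leq C\norm{\dot w+eH}_{W^{2,p}}\leq C\delta(1+\norm{\dot w}_*).$$
For small $\norm h$ this gives $\norm{\dot w}_*\leq C\delta$. In particular $|\partial_\nu\dot w|\leq C\delta$ on $\partial\Omega$, so that $\norm{\Phi(h)}\leq C\norm h$. Finally, a bounded map into $\mathcal H$ is holomorphic as soon as all its point evaluations are.
\end{proof}

\subsection{The linearized operator}
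Let $\mathcal T=D\Phi(0)$. Then
$$\mathcal Th=\int_{\partial\Omega}\partial_\nu\dot y\,d\mu,\qquad y=P_\zeta^{-1}h(\zeta+\sigma^\circ).$$
We define $e$, $H$ and $F$ as above, with $\sigma=\sigma^\circ$. Differentiating the equation for $y$, we get
\begin{equation}\label{ydot}
\dot y=-eH+P_\zeta^{-1}\big(F+h'(\zeta+\sigma^\circ)\dot\sigma^\circ-\dot P_\zeta y\big).
\end{equation}
Thus $\mathcal Th=bh+\mathcal Kh$, where the function $b(\zeta)=-\int_{\partial\Omega}(\partial_\nu\sigma^\circ)^{-1}d\mu$ and its inverse are bounded on $S$, and
\begin{equation}\label{K}
|\mathcal Kh(\zeta)|\leq C\big\|\,|h(\zeta+\sigma^\circ)|+d\,|h'(\zeta+\sigma^\circ)|+|H|\,\big\|_{L^p(\Omega)}.
\end{equation}

Let $\mathcal T_\infty=b_\infty+\mathcal K_\infty$ be defined by the same formulas, with $\sigma^\circ$ and $\beta$ replaced by $\sigma_k$ and $k$. Here $b_\infty$ is a positive constant. The corresponding elliptic operator is $e^{k\sigma_k}(-\Delta+k)e^{-k\sigma_k}$, so that \eqref{green} gives
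\begin{equation}\label{Tinf}
\mathcal T_\infty h(\zeta)=-\partial_\zeta\int_\Omega h(\zeta+\sigma_k)e^{-k\sigma_k}\psi[k]\,dx.
\end{equation}
We apply \eqref{Tinf} and the analogue of \eqref{K} to $h(\zeta)=e^{-z\zeta}$. In every sector $|\arg z|\leq\alpha<\pi/2$, this yields
\begin{equation}\label{symb}
z\mathcal L_k(z)=b_\infty+O(|z|^{-1/p}),\quad|z|\to\infty.
\end{equation}
In particular, $\mathcal L_k$ has finitely many zeros $z_1,\dots,z_N$ in $\Sigma$, counted with multiplicity, and $N\geq1$.

\begin{lem}\label{l5}
The operator $\mathcal T_\infty:\mathcal H\to\mathcal H$ is onto, and its kernel has dimension $N$.
\end{lem}

\begin{proof}
Let $\mathcal D=-\partial_\zeta$, with its maximal domain in $\mathcal H$. The function $e^{-z\zeta}$ belongs to $\mathcal H$ exactly when $z\in\Sigma$. If $z\notin\Sigma$, there is $\omega\in\overline S$ with $|\omega|=1$ and $\re((z-\kappa)\omega)=-\dist(z,\Sigma)$. Then
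$$(\mathcal D-z)^{-1}h=\omega\int_0^\infty e^{z\omega t}h(\cdot+\omega t)dt,\qquad\norm{(\mathcal D-z)^{-1}}\leq\frac1{\dist(z,\Sigma)}.$$
Choose a slightly wider closed sector $\Sigma'\subset\{\re z>0\}$, which contains $\Sigma$ in its interior and contains no further zero of $\mathcal L_k$. Consider the algebra of functions $\varphi$ that are holomorphic near $\Sigma'$ and equal to a constant plus $O(|z|^{-1/p})$ at infinity. The Dunford integral over $\partial\Sigma'$ defines a homomorphism $\varphi\mapsto\varphi(\mathcal D)$ from this algebra to the bounded operators on $\mathcal H$. This does not require $\mathcal D$ to be densely defined; see \cite[Chapters 2 and 3]{Ha}. The homomorphism sends $1/z$ to $\mathcal D^{-1}$ and, for $s>0$, it sends $e^{-sz}$ to the translation $h\mapsto h(\cdot+s)$. By Fubini's theorem and \eqref{Tinf},
$$\mathcal T_\infty=\mathcal D\mathcal L_k(\mathcal D)=(z\mathcal L_k)(\mathcal D).$$

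By \eqref{symb} we can write $z\mathcal L_k(z)=\varphi(z)\prod_{i=1}^N(1-z_i/z)$, where both $\varphi$ and $1/\varphi$ belong to the algebra. Thus $\varphi(\mathcal D)$ is invertible. The kernel of $I-z_i\mathcal D^{-1}$ is spanned by $e^{-z_i\zeta}$. Since $z_i$ lies in the interior of $\Sigma$, the operator
$$\mathcal R_ih(\zeta)=-\int_0^\zeta e^{-z_i(\zeta-\xi)}h(\xi)d\xi$$
is bounded on $\mathcal H$, and $(\mathcal D-z_i)\mathcal R_i=I$. Therefore $I+z_i\mathcal R_i$ is a right inverse of $I-z_i\mathcal D^{-1}$. A product of $N$ surjective operators with one dimensional kernels is surjective and has a kernel of dimension $N$.
\end{proof}

\begin{lem}\label{l6}
The operator $\mathcal T:\mathcal H\to\mathcal H$ is onto, and its kernel has dimension $N$.
\end{lem}

\begin{proof}
For large $|\zeta|$ we have $|\sigma^\circ-\sigma_k|\leq Cd/|\zeta|$, while a disc of radius comparable to $d$ around $\zeta+\sigma_k$ lies in $\zeta+S$. Thus $\mathcal Th(\zeta)$ depends only on the restriction of $h$ to $\zeta+S$. We compare \eqref{F} and \eqref{ydot} term by term with their counterparts for $\mathcal T_\infty$. Lemma \ref{l3}(a) and Cauchy's inequalities give $|b-b_\infty|\leq C/|\zeta|$ and
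\begin{equation}\label{far}
|(\mathcal T-\mathcal T_\infty)h(\zeta)|\leq\frac C{|\zeta|}\sup_{\zeta+S}|h|.
\end{equation}

We claim that $b^{-1}\mathcal T-b_\infty^{-1}\mathcal T_\infty=b^{-1}\mathcal K-b_\infty^{-1}\mathcal K_\infty$ is compact. By Montel's theorem, it suffices to consider a bounded sequence $h_i\in\mathcal H$ tending to $0$ locally uniformly in $S$. Fix $L$. For $\zeta\in S$ with $|\zeta|\leq L$, $d(x)\geq\eta$ and $t\in[\eta,1]$, the points $\zeta+t\sigma^\circ(\zeta)(x)$ stay in a compact subset of $S$, by Lemma \ref{l3}(c) and the convexity of $S$. The remaining values of $x$, and of $t$ in the integral defining $H$, contribute $O(\eta^{1/p})$ to \eqref{K}. Hence $\mathcal Kh_i\to0$ uniformly on $S\cap\{|\zeta|\leq L\}$, and the same holds for $\mathcal K_\infty h_i$. On the rest of $S$ we use \eqref{far}. Letting $L\to\infty$ proves the claim. By Lemma \ref{l5}, $\mathcal T$ is therefore Fredholm of index $N$.

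Let $\mathcal H_L$ be the space defined like $\mathcal H$ on the sector $L+S$. For large $L$, $\mathcal T$ acts on $\mathcal H_L$ and differs there from $\mathcal T_\infty$ by $O(1/L)$ in norm, by \eqref{far}. Since $\mathcal T_\infty$ commutes with translations, Lemma \ref{l5} holds on $\mathcal H_L$ with a right inverse of norm independent of $L$. For large $L$, the operator $\mathcal T$ on $\mathcal H_L$ is thus onto with a kernel of dimension $N$. The restriction map $\mathcal H\to\mathcal H_L$ is injective, so that the kernel of $\mathcal T$ in $\mathcal H$ has dimension at most $N$. As the index is $N$, the lemma follows.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t3}}
Let $\mathcal H_\R$ be the real subspace of functions in $\mathcal H$ that are real on $(0,\infty)$. We have $\mathcal H=\mathcal H_\R\oplus\mathrm i\mathcal H_\R$, and $\Phi$ maps $\mathcal H_\R$ to itself near $0$, by the uniqueness in Lemma \ref{l4}. By Lemma \ref{l6} and the implicit function theorem, the zeros of $\Phi$ in $\mathcal H_\R$ form, near $0$, a manifold of dimension $N\geq1$.

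Let $h$ be a small element of this manifold and define $f$ by \eqref{ansatz}, with $f(0)=0$. Cauchy's inequalities give $|h^{(i)}(\xi)|\leq C_i\norm he^{-\kappa\xi}$ for $\xi\geq Z(r)$. If $m\geq2$, then $Z(u)$ grows like $u^{1-m}$ as $u\to0$, so that $f-f_0$ is smooth on $[0,r]$ and flat at $0$. If $m=1$, then $(f-f_0)^{(i)}(u)=O(u^{1+\kappa/k-i})$, so that $f\in\mathcal C^j([0,r])$. In both cases $e^{-\kappa Z}\leq Cf_0'$ on $(0,r]$. For small $h$ we deduce that
$$f'=f_0'\,(1+h\circ Z)-h'\circ Z>0\quad\mbox{on }(0,r].$$
Hence $f$ belongs to the required class.

For $\lambda\in(0,r]$ and $\zeta=Z(\lambda)$, the function $\sigma$ of Lemma \ref{l4} is real and non-negative, and $Z^{-1}(\zeta+\sigma)$ is the solution of \eqref{eq}. Since $\Phi(h)=0$, the integral $\int_{\partial\Omega}\partial_\nu w\,d\mu$ does not depend on $\zeta$. It tends to $0$ as $\zeta\to+\infty$, so it vanishes. This means that $J_f=J_{f_0}$ on $[0,r]$. By analytic continuation, distinct functions $h$ give distinct functions $f$. This proves Theorem \ref{t3}.\qed

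\section{Application to convex and radial domains}\label{s5}

\subsection{Uniqueness}
We first check the Morse condition.

\begin{lem}\label{l7}
If $\Omega$ is convex and $n\geq2$, then $\tau_k$ is a Morse function for every $k\geq0$.
\end{lem}

\begin{proof}
Put $w=-\sqrt{\tau_0}$ if $k=0$, and $w=-\arccos(1-k\tau_k)$ if $k>0$. By \cite[Theorem 1.2]{BMS}, if $\tau>0$ vanishes on $\partial\Omega$ and solves $-\Delta\tau=G'(\tau)\geq0$, with $G(0)=0$, $G'$ H\"older continuous, $\sqrt G$ concave and $G/G'$ convex up to the first positive zero of $G'$, then $\int_1^\tau G^{-1/2}$ is concave. This applies to $G'(t)=(1-kt)_+$, see \cite[Example 2.2]{BMS}, and shows that $w$ is convex. Moreover,
$$\Delta w=\frac{1+2|\nabla w|^2}{-2w}\ \mbox{ if }k=0,\qquad\Delta w=\frac{k+|\nabla w|^2}{\tan(-w)}\ \mbox{ if }k>0.$$
The right hand side is positive, and its reciprocal is convex in $w$. Under these conditions, the Hessian of a convex solution has constant rank \cite{KL}. For small $\varepsilon>0$, the function $w-\varepsilon|x|^2$ has an interior minimum, at which $D^2w$ is positive definite. Hence $D^2w$ is positive definite throughout $\Omega$, and the critical point of $\tau_k$ is nondegenerate.
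\end{proof}

Corollary \ref{cor}(a) now follows from Theorem \ref{t1}(ii). If $\Omega$ is an ellipsoid, then $\tau_0$ is a quadratic polynomial with some maximum $t_0$, and its distribution has a density proportional to $(t_0-t)^{n/2-1}$ on $(0,t_0)$. We use the classical argument for monotone densities \cite{Po}. For the total flux and $n\geq3$, an integration by parts gives
$$z\mathcal L_0(z)=C\int_0^{t_0}(1-e^{-zt})(t_0-t)^{n/2-2}dt,\qquad C>0.$$
The real part is positive when $\re z\geq0$ and $z\neq0$. Since $\mathcal L_0(0)>0$, Theorem \ref{t1}(iii) gives Corollary \ref{cor}(b).

\subsection{Counterexamples}
Corollary \ref{cor}(c) is a consequence of Theorem \ref{t3} and the following lemma.

\begin{lem}\label{l8}
If $\Omega$ is an interval or a shell, then for all $\mu$ and $k\geq0$ the function $\mathcal L_k$ has zeros with arbitrarily large real part.
\end{lem}

\begin{proof}
The function $\tau_k$ depends on one variable $\varrho\in(R_1,R_2)$. At a critical point $\tau_k''=k\tau_k-1<0$, so there is exactly one such point, and it is nondegenerate. We have
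$$\mathcal L_k(z)=\int_{R_1}^{R_2}e^{-z\sigma_k(\varrho)}\omega(\varrho)d\varrho,$$
where $\omega$ is positive on $(R_1,R_2)$. It is smooth on $[R_1,R_2]$, because $\psi[k]$, or its spherical mean in the case of a shell, solves a regular ordinary differential equation. By stationary phase, for fixed $s>0$ the modulus $|\mathcal L_k(s+\mathrm iy)|$ is comparable to $|y|^{-1/2}$ as $|y|\to\infty$.

Suppose that $\mathcal L_k$ has no zero in $\{\re z\geq s\}$. Then $U=\ln(\mathcal L_k(0)/|\mathcal L_k|)$ is harmonic and non-negative in this half-plane, and $U(s+\mathrm iy)=\frac12\ln(1+|y|)+O(1)$. By the Herglotz representation, there is $c\geq0$ such that, as $t\to+\infty$,
$$U(s+t)=ct+\frac1\pi\int_\R\frac{t\,U(s+\mathrm iy)}{t^2+y^2}dy=ct+\frac12\ln t+O(1).$$
However, \eqref{symb} gives $U(s+t)=\ln t+O(1)$. This is a contradiction.
\end{proof}

It remains to prove Corollary \ref{cor}(d). Let $B_L$ be the ball of radius $L$ centered at $0$ in $\R^{n-1}$, let $I=(-1,1)$, and choose smooth convex domains $\Omega_L$ with
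$$B_L\times I\subset\Omega_L\subset B_{L+1}\times I.$$
We mark the objects associated with $\Omega_L$ and $I$ by superscripts. Let $k\geq0$. The function $y=\tau_k^I(x_n)-\tau_k^L(x)$ solves $\Delta y=ky$ in $\Omega_L$, takes values in $[0,1/2]$, and vanishes on $B_L\times\{\pm1\}$. Given $x_0'\in B_L$, put $\ell=L-|x_0'|$. On the cylinder $\{|x'-x_0'|<\ell\}\times I$ we compare $y$ with the non-negative harmonic function $(|x'-x_0'|^2+(n-1)(1-x_n^2))/(2\ell^2)$. This gives
\begin{equation}\label{flat}
0\leq\tau_k^I(x_n)-\tau_k^L(x_0',x_n)\leq\frac{n-1}{2(L-|x_0'|)^2}.
\end{equation}
Also $0\leq\sigma_k^L\leq\sigma_k^I$ throughout $\Omega_L$.

For the total flux we have $\psi[k]=e^{-k\sigma_k}/|\partial\Omega|$. By \eqref{flat}, as $L\to\infty$,
$$\frac{|\partial\Omega_L|}{|B_L|}\mathcal L_k^L(z)\to\int_Ie^{-(z+2k)\sigma_k^I}dx_n=2\mathcal L_k^I(z),$$
locally uniformly in $z$. For the Dirac mass at $(0,1)$, the function $\psi^L[k]$ is bounded by the Poisson kernel of $\Delta-k$ in $\R^{n-1}\times I$ with the same pole. It converges to this kernel by the maximum principle, since the kernel decays as $|x'|\to\infty$. The integral of the kernel in $x'$ is the Poisson kernel of $I$. By dominated convergence, $\mathcal L_k^L\to\mathcal L_k^I$ locally uniformly in this case too.

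We apply these limits with $0$ and with the given $k>0$. By Lemma \ref{l8} and Hurwitz's theorem, for large $L$ and for both measures, $\mathcal L_0^L$ has a zero in $\{\re z>0\}$ and $\mathcal L_k^L$ has a zero in $\{\re z>k(j-1)\}$. Theorem \ref{t3} completes the proof of Corollary \ref{cor}.\qed

\end{document}
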